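\documentclass[prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\HH}{\mathsf{H}}

\begin{document}

\title{Nonclassical Thermal Radiation at Every Light-Matter Coupling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear cavity in thermal equilibrium radiates bunched light with $g^{(2)}(0)=2$. Numerical studies have found windows of coupling strength in which two-level emitters make this light sub-Poissonian. We prove that at low temperature no such window is needed. For any finite connected network of modes and two-level emitters with unfrustrated couplings and a unique ground state, $g^{(2)}(0)$ vanishes exponentially as $T\to0$, whatever the couplings and detunings. The cause is a strict inequality between the lowest energy levels, which holds with an optimal constant. For Rabi and Dicke couplings we bound the activation energy from both sides. We also derive a scaling function which shows that thermal superbunching in the Rabi model is unbounded.
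\end{abstract}

\pacs{42.50.Pq, 42.50.Ar, 05.30.-d}
\maketitle

Since the experiment of Hanbury Brown and Twiss \cite{HBT} and the coherence theory of Glauber \cite{Glauber}, thermal light has been the standard example of a bunched field. Its value $g^{(2)}(0)=2$ follows from Gaussian statistics, however, and equilibrium alone does not enforce it. Ridolfo, Savasta, and Hartmann \cite{RSH} showed this for a cavity of frequency $\omega_0$ coupled resonantly, with strength $g$, to a two-level system (TLS). They computed $g^{(2)}(0)\ll1$ for $g>0.4\,\omega_0$ and $T<0.1\,\omega_0$ (we set $\hbar=k_B=1$), and $g^{(2)}(0)>2$ at large coupling and higher temperature. They obtained similar plots for up to four TLSs and for two modes, and traced the antibunching to the nearly degenerate vacuum of the ultrastrong coupling regime \cite{Kockum}.

Here we prove that thermal antibunching requires neither ultrastrong coupling, nor resonance, nor a nearly degenerate vacuum. We show that $g^{(2)}(0)=O(e^{-\delta/T})$ with $\delta>0$ at every nonzero coupling strength, for any finite number of emitters and modes, and we bound $\delta$ in terms of two energy levels and one eigenvector. We also prove that the superbunching can be arbitrarily strong.

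Work following Ref.~\cite{RSH} has treated a few emitters, with and without the rotating wave approximation \cite{Pagel}, the finite Dicke model \cite{XuDicke}, and the anisotropic \cite{Ye,XuAniso}, Stark-shifted \cite{Zhang} and two-qubit \cite{Diniz} Rabi models. These studies rest on numerical diagonalization and few-level approximations. They find alternating regions of antibunching and bunching, and a quasidegenerate ground doublet has been described as a requirement for the former \cite{Diniz}. Thermal emission spectra are also available for infinitely many emitters \cite{Orlando}. We know of no earlier result that decides the low-temperature statistics at all couplings, even for one TLS.

The question is whether storing two quanta costs strictly more than twice as much energy as storing one. The interlacing of the two parity spectra of the Rabi model \cite{Batchelor} does not answer it. The closest result comes from field theory, where Spencer and Feldman excluded even bound states in the $\phi^4$ model \cite{Spencer,Feldman} by means of the Lebowitz inequality \cite{Lebowitz}. In our setting that corresponds to $\delta\ge0$, which a linear cavity also satisfies. We need a strict inequality, and we obtain a quantitative one that also allows unequal rotating and counter-rotating couplings. The proof uses two copies of the system, a device familiar from correlation inequalities \cite{Ginibre,Benassi,Miyao}. Our choice of basis is suggested by the equivalence of two Ising models with a four-state clock model \cite{Suzuki}.

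\paragraph{Model -}
We consider finitely many sites $i$, each either a cavity mode ($b_i=a_i$) or a TLS ($b_i=\sigma_i^-$), with the Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_i\omega_i b_i^\dagger b_i-\sum_{i<j}\big(J_{ij}b_i^\dagger b_j+K_{ij}b_i^\dagger b_j^\dagger+{\rm H.c.}\big).
\end{equation}
The matrices $J$ and $K$ are symmetric with zero diagonal. Throughout we assume that
i) $\omega_i>0$ and $J_{ij},K_{ij}\ge0$;
ii) there is at least one mode and one TLS, the bonds with $J_{ij}>0$ connect all sites, and some $K_{ij}$ is nonzero;
iii) the matrix $\omega_i\delta_{ij}-J_{ij}-K_{ij}$, restricted to the modes, is positive definite.
The last condition ensures stability and is automatic if modes couple only to TLSs.

We call the case $J=K$ isotropic. It contains the Rabi and Dicke models with arbitrary detunings and inhomogeneous couplings. It also contains every Hamiltonian studied in Ref.~\cite{RSH}, since on a tree the coupling signs can be changed by $b_i\to-b_i$.

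The detected field is the positive frequency part, in the eigenbasis of $H$, of a quadrature $X=\sum_i(\xi_ib_i+\xi_i^*b_i^\dagger)$ \cite{RLSH},
\begin{equation}\label{eq:A}
A=\sum_{E_j<E_k}f(E_k-E_j)\,X_{jk}\ket{j}\bra{k}.
\end{equation}
The response $f$ describes the output port and any filter, and $|f|$ is assumed to be bounded by a polynomial. Let $x_i=b_i+b_i^\dagger$. For isotropic coupling $[H,x_i]=\omega_i(b_i^\dagger-b_i)$, so the operator $\dot X^+$ of Ref.~\cite{RSH} is, up to a constant, the case $X=x_i$, $f(\omega)=\omega^2$.

As in Ref.~\cite{RSH}, weakly coupled baths keep the system in the state $e^{-H/T}/Z$. We study
\begin{equation}\label{eq:g2}
g^{(2)}_T(\tau)=\frac{\langle A^\dagger A^\dagger(\tau)A(\tau)A\rangle}{\langle A^\dagger A\rangle^2},
\end{equation}
with $A(\tau)=e^{iH\tau}Ae^{-iH\tau}$. At $\tau=0$ this is the quantity computed there. For $\tau\ne0$ it describes delays much shorter than the relaxation times.

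The Hamiltonian conserves the parity $\Pi=(-1)^{\sum_ib_i^\dagger b_i}$, which $A$ reverses. When the ground state $\ket0$ is unique, we set $E_0=0$ and write $\ket2$ for the next state of the same parity. We write $\ket1,\ket3$ for the two lowest states of the opposite parity. Either of $E_2$ and $E_3$ may be the larger. We define
\begin{equation}\label{eq:defs}
\delta=E_2-2E_1,\quad \Delta=E_3-E_1,\quad p=\sum_{C}|\langle C|1\rangle|^4 ,
\end{equation}
where $\ket C$ runs over the bare states in which all modes are empty and each TLS is in $\ket g$ or $\ket e$.

\paragraph{Results -}
Our main result is the following.

\emph{Theorem 1. If the ground state of $H$ is unique, then}
\begin{equation}\label{eq:gap}
\delta\ \ge\ p\,\Delta\ >\ 0 .
\end{equation}
\emph{Suppose also that $A_{01}\neq0$, which holds for $X=x_i$ whenever $f(E_1)\neq0$. Then for all $\tau$ and all $0<T\le T_0$,}
\begin{equation}\label{eq:main}
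g^{(2)}_T(\tau)\le\frac{g^{(2)}_{T_0}(\tau)}{\eta(T_0)^2}\,
\exp\!\Big[-\delta\Big(\frac1T-\frac1{T_0}\Big)\Big],
\end{equation}
\emph{where $\eta(T)$ is the fraction of $\langle A^\dagger A\rangle$ due to the transition $\ket1\to\ket0$. In particular $g_T^{(2)}(0)\to0$ as $T\to0$.}

We use two standard facts, proved for the present model in the Supplementary Material. First, if a Hamiltonian has real nonpositive off-diagonal elements in some basis, replacing the components of a vector by their moduli does not raise its energy. Second, the lowest state of $H$ in each parity sector is unique, and all its components in the bare basis of that sector are positive. The second fact gives $\Delta>0$ and $\bra0x_i\ket1>0$. It also gives $p>0$, because each sector contains a photon-free state.

To prove Eq.~(\ref{eq:gap}), take a second copy of the system, marked by primes. Let $\HH=H+H'$, and let $S$ exchange the copies. Define
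\begin{equation}
c_{i\pm}=\big(e^{\pm i\pi/4}b_i+e^{\mp i\pi/4}b_i'\big)/\sqrt2 .
\end{equation}
With $n_i=b_i^\dagger b_i$, direct substitution gives
\begin{align}
\HH={}&\sum_i\omega_i(n_i+n_i')\nonumber\\
&-\sum_{i<j}\sum_\pm\big(J_{ij}c_{i\pm}^\dagger c_{j\pm}+K_{ij}c_{i\pm}^\dagger c_{j\mp}^\dagger+{\rm H.c.}\big).\label{eq:double}
\end{align}
For a mode, $c_+$ and $c_-$ are independent bosons, and we use their Fock basis. For a TLS one has $(c_\pm^\dagger)^2=\sigma^+\sigma'^+$ and $c_+^\dagger c_-^\dagger=0$. We use the orthonormal states $\ket{gg}$, $\ket\pm=c_\pm^\dagger\ket{gg}$ and $\ket{ee}$, in terms of which
\begin{equation}
c_\pm^\dagger=\ket\pm\bra{gg}+\ket{ee}\bra\pm .
\end{equation}
The resulting product basis has three properties.

(a) Each $n_i+n_i'$ is diagonal and each $c_{i\pm}$ has nonnegative elements. The off-diagonal elements of $\HH$ are therefore nonpositive.

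(b) Since $Sc_{i\pm}S=c_{i\mp}$, the exchange $S$ permutes the basis vectors without phases. Each photon-free product $\ket{C,C}$ is a basis vector fixed by $S$.

(c) The unitary $R=\Pi'S$ fixes the bare vacuum and obeys $Rc_{j\pm}^\dagger R^\dagger=\pm i\,c_{j\pm}^\dagger$. Hence $R$ is diagonal.

Let $s=\pm1$ be the parity of $\ket0$ and $\ket2$, and consider
\begin{equation}\label{eq:Phi}
\Phi=\big(\ket{2,0}-\ket{0,2}\big)/\sqrt2 .
\end{equation}
This vector has energy $E_2$ and satisfies $S\Phi=-\Phi$ and $R\Phi=-s\Phi$. Let $v$ be the unit vector whose components are the moduli of those of $\Phi$. Then $Sv=v$ by (b), and $Rv=-sv$ by (c). It follows that $\Pi'v=RSv=-sv$ and $\Pi v=S\Pi'Sv=-sv$. Taking moduli has thus moved \emph{both} copies into the opposite parity sector.

In that sector the lowest state is $\ket{1,1}$, with energy $2E_1$, and all other levels lie at least $\Delta$ higher. Property (a) gives
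\begin{equation}\label{eq:var}
E_2\ge\bra v\HH\ket v\ge2E_1+\Delta\big(1-|\langle1,1|v\rangle|^2\big).
\end{equation}
The antisymmetric vector $\Phi$ vanishes on every basis vector fixed by $S$, so $v$ is orthogonal to all $\ket{C,C}$. The projection of $\ket{1,1}$ onto their span has squared norm $p$. Therefore $|\langle1,1|v\rangle|^2\le1-p$, which proves Eq.~(\ref{eq:gap}).

For the photon statistics, introduce the temperature-independent weights $I_k=\|A\ket k\|^2$ and $G_k(\tau)=\|A(\tau)A\ket k\|^2$. A nonzero $G_k$ requires a cascade $k\to j\to l$ with strictly decreasing energies and alternating parities. One of $\ket k$ and $\ket j$ is then an excited state of parity $s$. Hence $E_k\ge E_2$, and equality is possible only if $\ket k$ has parity $s$. Using $Z\langle A^\dagger A\rangle=|A_{01}|^2e^{-E_1/T}/\eta$, we find
\begin{equation}\label{eq:mono}
\frac{e^{\delta/T}g_T^{(2)}(\tau)}{\eta(T)^2}=\frac{Z}{|A_{01}|^4}\sum_{E_k\ge E_2}G_k(\tau)\,e^{-(E_k-E_2)/T}.
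\end{equation}
Neither $Z$ nor the sum increases when $T$ is lowered. Together with $\eta(T)\le1$, this gives Eq.~(\ref{eq:main}) and completes the proof.

The hypothesis of a unique ground state fails only where the lowest even and odd levels cross. These are the points near which giant bunching was found in the anisotropic Rabi model \cite{Ye}. By Theorem 1, at any fixed distance from a crossing, sufficient cooling turns that bunching into antibunching, provided the lowest line is detected. For isotropic coupling there are no exceptional points, and $\delta$ is the exact activation energy.

\emph{Theorem 2. Let $J=K$. Then the ground state is unique and even, and}
\begin{equation}\label{eq:two}
0<p\,\Delta\le\delta<\Delta .
\end{equation}
\emph{If $X=x_i$ for any site $i$, and $f(\omega)\ne0$ for $\omega>0$, then $A_{01}$ and $A_{12}$ are nonzero. As $T\to0$, uniformly in $\tau$,}
\begin{align}
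g_T^{(2)}(\tau)&=[B(\tau)+o(1)]\,e^{-\delta/T},\label{eq:asym}\\
B(\tau)&=|A_{01}|^{-4}\,\Big|\sum_jA_{0j}A_{j2}\,e^{-iE_j\tau}\Big|^2 .\nonumber
\end{align}
\emph{The time average of $B$ is at least $|A_{12}/A_{01}|^2>0$.}

The proof is given in the Supplementary Material. Uniqueness of the ground state was known for the Rabi model \cite{Hirokawa}. The sum in $B$ is finite, so interference between cascades can cancel the leading term only at isolated delays. If $E_3\ge E_2$, there is a single cascade and $B=|A_{12}/A_{01}|^2$.

Equation (\ref{eq:two}) places $E_2$ strictly between $2E_1$ and $E_1+E_3$, the values for two free bosons and two free fermions. Neither bound can be improved by a constant factor. To see this, take the Rabi model with TLS frequency $\omega_{\rm x}<\omega_0$ and let $g\to0$. Then $p\to1$, while $\delta$ and $\Delta$ both tend to $\omega_0-\omega_{\rm x}$. The lower bound is also close on resonance. For small $g$ the Jaynes-Cummings ladder gives $p\Delta\simeq g/2$, against $\delta\simeq(2-\sqrt2)g$. The familiar anharmonicity of that ladder thus keeps its sign at all couplings and in all the networks considered here.

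The sign condition i) cannot be dropped. Couple two degenerate modes isotropically to two identical TLSs, with three couplings equal to $g$ and the fourth equal to $-g$. In terms of the modes $(a_1\pm a_2)/\sqrt2$, this is a pair of independent identical Rabi systems. The output of $a_1$ is $(A_{\rm I}+A_{\rm II})/\sqrt2$. In each system $\langle A\rangle=\langle A^2\rangle=0$, since $A$ strictly lowers the energy. Hence $g^{(2)}(0)=1+\frac12g^{(2)}_{\rm Rabi}(0)\ge1$ at every temperature. A single frustrated bond has removed the sub-Poissonian regime.

We turn to superbunching, which has a closed form in the limit of a slow TLS.

\emph{Theorem 3. Consider the Rabi model with $X=a+a^\dagger$, $f(\omega)=\omega^2$ and fixed $\lambda=g/\omega_0>0$. Let $\omega_{\rm x}\to0$ and $T\to0$ at a fixed positive value of}
\begin{equation}\label{eq:u}
u=\frac{1}{2\lambda^2}\Big(\frac{\omega_0}{\omega_{\rm x}}\Big)^4e^{8\lambda^2-\omega_0/T}.
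\end{equation}
\emph{Then, with $r=4\lambda^2-1$,}
\begin{equation}\label{eq:scaling}
g_T^{(2)}(0)\to\frac{\kappa u+2u^2}{(1+u)^2},\quad
\kappa=\begin{cases}(1+r^2)^2,&r\le0,\\ 1+r^4,&r\ge0.\end{cases}
\end{equation}

The proof is also in the Supplementary Material. For $\kappa>4$, that is for $4\lambda^2>1+3^{1/4}$, the function in Eq.~(\ref{eq:scaling}) peaks at $u=\kappa/(\kappa-4)$. The peak height is $\kappa^2/(4\kappa-8)$, which grows as $64\lambda^8$. The reason is that the first excited doublet is split $r$ times more widely than the ground doublet. It therefore feeds a much stronger low-frequency line, and each photon in that line can be followed at once by one near $\omega_0$. Since $g_T^{(2)}(0)$ is continuous in $T$, Theorems 1--3 imply that for every $L>0$ there is a single Rabi cavity whose $g^{(2)}(0)$ takes all values in $(0,L]$ as the temperature alone is varied.

These results take the limit of weak damping before that of low temperature, and they do not cover a static bias or Stark terms. They also do not guarantee a bright source. The intensity falls as $e^{-E_1/T}$, so the antibunched light is very faint when $\delta\ll E_1$. Nor is $\delta$ bounded below uniformly in the system size. For $M$ weakly coupled resonant TLSs, $\delta\simeq g(2\sqrt M-\sqrt{4M-2})$, which decays as $1/M$ at fixed $g\sqrt M$. Ultrastrongly coupled circuits with few emitters thus remain the natural place for an experiment, because they can make $\delta/E_1$ large.

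\widetext
\section{Supplementary Material}

\paragraph{Bounds on the spectrum and the weights -}
Let $N$ be the total photon number. In canonical quadratures $Q,P$, the part of $H$ that involves only modes is
$\frac12Q^T(\omega-J-K)Q+\frac12P^T(\omega-J+K)P$ plus a constant, where $\omega={\rm diag}(\omega_i)$. The first matrix is positive definite by iii). So is the second, because $y^T(\omega-J+K)y\ge|y|^T(\omega-J-K)|y|$ for real $y$, with $|y|$ taken componentwise. All other terms are at most linear in the mode operators. Hence, as quadratic forms,
\begin{equation}\label{eq:form}
\mu_1N-\mu_2\le H\le\mu_2(N+1)
\end{equation}
for some $\mu_1,\mu_2>0$. Thus $H$ is self-adjoint with the form domain of $N$. By the min-max principle its spectrum is discrete, and the number of levels below $E$ grows at most polynomially in $E$.

Equation (\ref{eq:form}) also gives $\|X\ket k\|^2\le\mu_3(1+E_k)$ for some $\mu_3$. With the Cauchy-Schwarz inequality we obtain
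\begin{equation}\label{eq:weights}
I_k\le\mu_3(1+E_k)\sup_{0<\omega\le E_k}|f(\omega)|^2,\qquad
G_k(\tau)\le\Big(\sum_{E_j<E_k}|A_{jk}|\sqrt{I_j}\Big)^2\le I_k\sum_{E_j<E_k}I_j .
\end{equation}
Both weights are therefore bounded by polynomials in $E_k$, uniformly in $\tau$. All thermal sums converge and are continuous in $T$.

\paragraph{Positivity -}
We use three bases: the bare basis for $H$, the basis of the main text for $\HH$, and a second basis for $\HH$ introduced below. Each consists of eigenvectors of the total photon number. In each, the Hamiltonian is real with nonpositive off-diagonal elements. Every row has a bounded number of nonzero elements, which grow at most linearly in the photon number and change it by at most two. On the form domain the energy is therefore an absolutely convergent double sum over components. Taking moduli preserves this domain and, term by term, does not raise the energy.

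Call two basis vectors neighbors if the matrix element between them is nonzero, and restrict the Hamiltonian to a connected component of this graph. The Perron-Frobenius argument then applies. If $\psi$ is a ground state, so is its modulus. If the modulus vanished on one basis vector, the eigenvalue equation would force it to vanish on all neighbors, and hence everywhere. So no ground state has a zero component. Two independent ground states would have a combination with a zero component. The ground state of each connected component is thus unique and, up to a phase, strictly positive.

For $H$ in the bare basis, the connected components are the two parity sectors. We first show that one quantum can be moved from an occupied site $i$ to any site $j$ with room for it, leaving all other occupations unchanged. We use induction on the distance along bonds with $J>0$. For adjacent sites this is a single hop. Otherwise let $k$ follow $i$ on a shortest path to $j$. If $k$ has room, hop from $i$ to $k$ and then move from $k$ to $j$. If $k$ is an excited TLS, first move from $k$ to $j$ and then hop from $i$ to $k$. All states with the same number of quanta are therefore connected. If there are at least two quanta, we can place one at each end of a bond with $K>0$ and remove the pair. This proves the claim, and with it the two facts used for Theorem 1.

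\paragraph{Proof of Theorem 2 -}
For $J=K$ we use sum and difference variables, as in Refs.~\cite{Ginibre,Benassi,Miyao}. With $t_i=(x_i+x_i')/\sqrt2$ and $q_i=(x_i-x_i')/\sqrt2$,
\begin{equation}
\HH=\sum_i\omega_i(n_i+n_i')-\sum_{i<j}J_{ij}(t_it_j+q_iq_j).
\end{equation}
For a mode we take the Fock basis of $(a+a')/\sqrt2$ and $(a-a')/\sqrt2$, and call their quanta $t$ and $q$. For a TLS we take
\begin{equation}
\ket{0_t},\ \ket{0_q}=\frac{\ket{gg}\pm\ket{ee}}{\sqrt2},\qquad
\ket{1_t},\ \ket{1_q}=\frac{\ket{eg}\pm\ket{ge}}{\sqrt2},
\end{equation}
with the upper signs for $t$. In this basis
\begin{equation}
t=\sqrt2\,\ket{1_t}\bra{0_t}+{\rm H.c.},\qquad
q=\sqrt2\,\ket{1_q}\bra{0_q}+{\rm H.c.},\qquad
n+n'=1-\ket{0_t}\bra{0_q}-\ket{0_q}\bra{0_t}.
\end{equation}
The off-diagonal elements of $\HH$ are again nonpositive. We regard $\ket{0_t}$ and $\ket{0_q}$ as empty, and $\ket{1_t}$ and $\ket{1_q}$ as holding one quantum of the indicated type. If $N_t$ and $N_q$ count all quanta of each type, then $S=(-1)^{N_q}$ and $\Pi\Pi'=(-1)^{N_t+N_q}$. The symmetry $\Pi'$ permutes the basis vectors by exchanging $t$ and $q$.

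The connected components are the four sectors labeled by the parities of $(N_t,N_q)$. To see this, fix one mode as a root. Among the quanta away from the root, choose a nearest one. The intermediate sites on its shortest path to the root are empty. An empty TLS can switch between $\ket{0_t}$ and $\ket{0_q}$, so the quantum can hop to the root. Repeating this collects all quanta there. Two quanta of the same type can then be removed by moving one to a neighboring site and annihilating the pair. We end with at most one quantum of each type, on the root, and can put every TLS in $\ket{0_t}$. Each of the four sectors thus has a unique, strictly positive ground state.

The sector (even, even) consists of the symmetric vectors in which the two copies have equal parity. The permutation $\Pi'$ maps this sector to itself and so fixes its positive ground state. Both copies are therefore even in that state. By uniqueness, twice the lowest even level of $H$ lies strictly below twice the lowest odd level. So the ground state of $H$ is unique and even, and Theorem 1 applies.

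The sector (odd, odd) consists of the antisymmetric vectors in which the two copies have equal parity. The lowest energy with both copies even is $E_2$, and with both copies odd it is $E_1+E_3$. Again $\Pi'$ fixes the unique ground state, which must therefore be $\Phi$ of Eq.~(\ref{eq:Phi}). Hence $E_2<E_1+E_3$, which is $\delta<\Delta$. Uniqueness also shows that $\ket2$ is the only even state of energy $E_2$.

The sector (even, odd) consists of the antisymmetric vectors in which the copies have opposite parities. Its ground state is $\Psi=(\ket{1,0}-\ket{0,1})/\sqrt2$. Choose the phases of $\ket1$ and $\ket2$ so that $\Psi$ and $\Phi$ are strictly positive in their sectors. The elements of $t_i$ between these two sectors are nonnegative. They are not all zero, since $t_i$ does not annihilate the state with one $q$ quantum on the root and every TLS in $\ket{0_t}$. Therefore
\begin{equation}
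\bra2x_i\ket1=\sqrt2\,\bra\Phi t_i\ket\Psi>0 .
\end{equation}
Since $E_2>E_1$, this gives $A_{12}\ne0$.

Now let $T\to0$ in Eq.~(\ref{eq:mono}). Then $Z\to1$, and $\eta\to1$ because $\ket1$ is the unique first excited state and $A_{01}\ne0$. The only term in the sum with $E_k=E_2$ is $k=2$. By Eq.~(\ref{eq:weights}) the remainder tends to zero uniformly in $\tau$. The vector $A(\tau)A\ket2$ is even and contains only energies below $E_2$, so it equals $\sum_jA_{0j}A_{j2}e^{-iE_j\tau}\ket0$. This gives Eq.~(\ref{eq:asym}). Finally, terms of different frequency do not interfere in the time average of $B$, and $j=1$ is the only term of frequency $E_1$. The average is thus at least $|A_{12}/A_{01}|^2$.

\paragraph{Proof of Theorem 3 -}
Set $\omega_0=1$. Within each parity sector the bare states are labeled by the photon number alone. With $d=a-\lambda$, the Hamiltonians of the two sectors are
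\begin{equation}
H_\pm=d^\dagger d-\lambda^2+\frac{\omega_{\rm x}}2\big[1\mp(-1)^{a^\dagger a}\big],
\end{equation}
and $X=d+d^\dagger+2\lambda$ maps each sector to the other. The last term of $H_\pm$ is a perturbation lying between $0$ and $\omega_{\rm x}$. The levels $(n,\pm)$, measured from the ground state, therefore obey $|E_{n,\pm}-n|\le\omega_{\rm x}$ for all $n$.

Within each sector the unperturbed levels are simple, so analytic perturbation theory applies. For fixed $n$ the eigenvectors tend to the Fock states of $d$. The expectation of $(-1)^{a^\dagger a}$ in these states is $e^{-2\lambda^2}$ for $n=0$ and $re^{-2\lambda^2}$ for $n=1$. This gives the known adiabatic splittings \cite{Irish},
\begin{equation}
E_{0,-}-E_{0,+}=\epsilon+O(\omega_{\rm x}^2),\qquad
E_{1,-}-E_{1,+}=r\epsilon+O(\omega_{\rm x}^2),\qquad
\epsilon=\omega_{\rm x}e^{-2\lambda^2}.
\end{equation}
Put $\nu=4\lambda^2\epsilon^4$. The element of $A$ within the doublet $n=0$ is $\sqrt\nu\,[1+o(1)]$, and within the doublet $n=1$ it is $\sqrt\nu\,[r^2+o(1)]$. For $n=1,2$ the elements for $(n,\pm)\to(n-1,\mp)$ tend to $\sqrt n$. All other elements among the three lowest doublets tend to zero.

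Equation (\ref{eq:u}) reads $e^{-1/T}=\nu u/2$. It implies $\omega_{\rm x}/T\to0$, so the Boltzmann factors are $(\nu u/2)^n[1+o(1)]$ uniformly in $n$, and $Z\to2$. The polynomial bounds (\ref{eq:weights}) hold uniformly for $\omega_{\rm x}\le1$. Hence the doublets $n\ge2$ contribute $O(\nu^2)$ to $Z\langle A^\dagger A\rangle$, and the doublets $n\ge3$ contribute $O(\nu^3)$ to $Z\langle A^{\dagger2}A^2\rangle$. For the intensity this leaves
\begin{equation}
Z\langle A^\dagger A\rangle=\nu\,[1+u+o(1)].
\end{equation}

The doublet $n=0$ cannot start a two-step cascade, and each state with $n=2$ has $G_k(0)\to2$. For $n=1$ there are two cases. If $r<0$, only $(1,+)$ starts a cascade. It reaches $(0,+)$ through either $(0,-)$ or $(1,-)$, and the two amplitudes add to $\sqrt\nu\,[1+r^2+o(1)]$. If $r>0$, the cascades are $(1,+)\to(0,-)\to(0,+)$ and $(1,-)\to(1,+)\to(0,-)$, with leading weights $\nu$ and $\nu r^4$. At $r=0$ the step within the doublet $n=1$ is negligible in either direction. In every case the total weight of this doublet is $\nu[\kappa+o(1)]$. Thus
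\begin{equation}
Z\langle A^{\dagger2}A^2\rangle=\nu^2\big[\kappa u/2+u^2+o(1)\big].
\end{equation}
Inserting the last two equations and $Z\to2$ into Eq.~(\ref{eq:g2}) gives Eq.~(\ref{eq:scaling}).

\end{document}
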